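\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\hvec}{\vec{\mathfrak{h}}^{1}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divv}{div}
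\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Vortex lattice solutions of the BdG equations]{Vortex lattice solutions of the Bogoliubov--de Gennes equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chenn and Sigal on vortex lattice solutions of the Bogoliubov--de Gennes equations. For every lattice, flux, particle number and temperature $T\ge0$, the free energy has a minimizer, and every minimizer solves the equations. The proof rests on the Jensen and diamagnetic inequalities and does not differentiate the entropy. For attractive potentials, a comparison with explicit pure states shows that the minimizers have non-zero pairing at low temperature and weak field, if the direct term is dropped or the particle number is not an integer. The pairing assertions of the original theorem do not hold without qualification, as we show by examples.

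\smallskip
\noindent Mathematics Subject Classification (MSC): 81V70, 82D55, 35Q40.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The Bogoliubov--de Gennes (BdG) equations are the self-consistent equations of the BCS theory of superconductivity. Coupled to Amp\`ere's law, they should account for the lattices of magnetic vortices seen in type II superconductors. A variational construction of such lattices has three steps:
\begin{itemize}
\item finding a minimizer of the free energy with a given flux per lattice cell;
\item showing that it solves the equations;
\item showing that its pairing operator is not zero.
\end{itemize}

The variational framework goes back to \cite{BLS}. Translation invariant superconducting states were found in \cite{HHSS}, and zero temperature minimizers for self-gravitating fermions in \cite{LL}. Weak prescribed fields are treated, near the critical temperature, in \cite{FHSS, DHM}. For non-magnetic critical points in that regime see \cite{FHO}. For a self-generated field, the existence of vortex lattices is Theorem 1.4 of Chenn and Sigal \cite{CS} (see also the review \cite{S}), and theirs is the only proof we know of.

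In this paper we give a brief argument for each of the three steps. No result of \cite{CS} is used. We also find that the statement in \cite{CS} concerning the third step has to be corrected. The differences are listed in Remarks \ref{rem:i} and \ref{rem:ii}.

\subsection{One-particle spaces}

Fix a lattice $\lat=\Z\omega_1+\Z\omega_2\subset\R^2$, with a fundamental cell $\Om$ centred at the origin, a Chern number $n\in\Z$ and a particle number $\nu>0$. Unless stated otherwise, integrals are over $\Om$ and constants $C$ depend only on $\lat$, $n$ and $\nu$. Let
\[
b=\frac{2\pi n}{|\Om|},\qquad a_b(x)=\frac b2(-x_2,x_1),\qquad \chi_s(x)=a_b(s)\cdot x+\pi nk_1k_2\quad(s=k_1\omega_1+k_2\omega_2).
\]
The one-particle space is
\[
\fh=\{f\in L^2_{\rm loc}(\R^2): f(x+s)=e^{i\chi_s(x)}f(x)\ \text{ for all } s\in\lat\},
\]
with the inner product of $L^2(\Om)$. We put $\fh^1=\fh\cap H^1_{\rm loc}$. A bar denotes complex conjugation of functions, spaces and operators.

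The vector potentials range over $\cA=a_b+H^1_{\rm per}$, where $H^1_{\rm per}$ is the space of real $\lat$-periodic $H^1_{\rm loc}$ vector fields. Thus $\int\curl a=2\pi n$. As in \cite{CS}, $\hvec$ is the set of $a=a_b+e\in\cA$ with $\divv e=0$ and $\int e=0$.

Let $\nabla_a=\nabla-ia$ and $\|f\|_a^2=\|\nabla_af\|_2^2+\|f\|_2^2$. The diamagnetic inequality, $|\nabla|f||\le|\nabla_af|$ (\cite[Theorem 7.21]{LiLo}), and the Sobolev inequality for the periodic function $|f|$ give $\|f\|_4\le C\|f\|_a$, with $C$ independent of $a$. By H\"older's inequality,
\begin{equation}\label{rel}
\|f\|_{a'}\le(1+C\|a-a'\|_4)\,\|f\|_a\qquad(f\in\fh^1,\ a,a'\in\cA).
\end{equation}
Hence the form $\|f\|_a^2$ is closed on $\fh^1$ and defines an operator $H_a=1-\Delta_a$ with compact resolvent. We write $H=H_{a_b}$. For $n\ne0$, the eigenvalues of $-\Delta_{a_b}$ are the Landau levels $|b|(2m+1)$, $m\ge0$, each of multiplicity $|n|$. For $n=0$, they are $|p|^2$, with $p$ in the dual lattice $\lat^*=\{p:p\cdot\lat\subset2\pi\Z\}$. In both cases the $k$-th eigenvalue of $H$ is at least $k/C$.

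A \emph{state} is an operator on $\fh\oplus\bar\fh$ of the form
\begin{equation}\label{state}
\eta=\begin{pmatrix}\g&\al\\ \al^*&1-\bar\g\end{pmatrix},\qquad 0\le\eta\le1,\qquad \al^*=\bar\al,\qquad \Tr(H\g)<\infty.
\end{equation}
Traces with unbounded operators are meant in the sense of forms. The set of states with $\Tr\g=\nu$ is denoted by $\cD_\nu$; it is the set $\cD^1_\nu$ of \cite{CS}. The inequality $\eta^2\le\eta$ gives
\begin{equation}\label{algam}
\al\al^*\le\g(1-\g).
\end{equation}
So $\al$ is a Hilbert--Schmidt operator with a symmetric kernel. We write $\|\cdot\|_{I^1}$ and $\|\cdot\|_{I^2}$ for the trace and Hilbert--Schmidt norms.

The anti-unitary map $J(f_1,f_2)=(\bar f_2,-\bar f_1)$ satisfies $J^2=-1$ and $J\psi\perp\psi$. For self-adjoint $\eta$, the block form in \eqref{state}, with $\al^*=\bar\al$, is equivalent to $J\eta J^{-1}=1-\eta$.

By the choice of spaces, a translation by $s\in\lat$ acts on every pair $(\eta,a)$ as the gauge transformation
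\begin{equation}\label{gauge}
(\g,\al,a)\mapsto(e^{i\chi}\g e^{-i\chi},\ e^{i\chi}\al e^{i\chi},\ a+\nabla\chi)
\end{equation}
with $\chi=\chi_s$. We call a pair \emph{normal} if $\al=0$, and a \emph{vortex lattice} if $\al\neq0$ and $n\ne0$. We call it \emph{even} if $\eta$ commutes with the reflection $f(x)\mapsto f(-x)$ and $a(-x)=-a(x)$.

\subsection{Free energy and BdG equations}

The pair potential $v$ is real, even, bounded and $\lat$-periodic. Let $\rho_\g(x)=\g(x,x)$ be the density of $\g$, and let $v^\sharp A$ be the operator with kernel $v(x-y)A(x,y)$. Two parameters $\theta_d,\theta_x\in\{0,1\}$ record whether the direct and the exchange term are kept. The free energy is
\begin{align}
\label{F} F_T(\eta,a)&=X(\eta,a)+Q(\eta)-TS(\eta),\\
\notag X(\eta,a)&=\Tr(-\Delta_a\g)+\frac12\int|\curl a|^2,\\
\notag Q(\eta)&=\frac12\iint v(x-y)\big[\theta_d\,\rho_\g(x)\rho_\g(y)-\theta_x|\g(x,y)|^2+|\al(x,y)|^2\big]\,dx\,dy,\\
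\notag S(\eta)&=\frac12\Tr g(\eta),\qquad g(t)=-t\ln t-(1-t)\ln(1-t).
\end{align}
By \eqref{algam}, $|Q|\le C\|v\|_\infty$ on $\cD_\nu$. For $\mu\in\R$, define
\[
h_{\g a}=-\Delta_a+\theta_d\,v*\rho_\g-\theta_x\,v^\sharp\g,\qquad
\Lambda=\begin{pmatrix}h_{\g a}-\mu&v^\sharp\al\\ (v^\sharp\al)^*&-\bar h_{\g a}+\mu\end{pmatrix}.
\]
The operator $\Lambda$ is self-adjoint, has compact resolvent and obeys $J\Lambda J^{-1}=-\Lambda$. If $\g=\sum t_k|\phi_k\ran\lan\phi_k|$ is the spectral decomposition, the current is $j=2\sum t_k\Im(\bar\phi_k\nabla_a\phi_k)$. With $f_T(\ve)=(1+e^{\ve/T})^{-1}$, the stationary BdG equations are
\begin{align}
\label{BdG1}&\eta=f_T(\Lambda),\\
\label{BdG2}&\curl^*\curl a=j.
\end{align}
For $T>0$, \eqref{BdG1} says that $0<\eta<1$ and $\Lambda=Tg'(\eta)$. For $T=0$, it means, as usual, $\one_{(-\infty,0)}(\Lambda)\le\eta\le\one_{(-\infty,0]}(\Lambda)$. A pair $(\eta,a)$ is a \emph{weak solution} if \eqref{BdG1} holds for some $\mu\in\R$ and $\int\curl a\,\curl e=\int j\cdot e$ for all $e\in H^1_{\rm per}$.

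\subsection{Results}

A \emph{minimizer} is a minimizer of $F_T$ on $\cD_\nu\times\cA$. An \emph{even minimizer} is a minimizer of $F_T$ on the subset of even pairs.

For fixed $n\neq0$ and $\nu$, the field $b$ is made small by dilating the lattice: $\lat=\ell\lat_0$ and $\Om=\ell\Om_0$, with $\lat_0$ fixed and $\ell\to\infty$. In this regime we use the assumption of \cite{CS},
\begin{equation}\label{v}
v(x)\le-c\,(1+|x|)^{-\kappa}\quad\text{on }\Om,
\end{equation}
with fixed $c>0$ and $0\le\kappa<2$. We also fix $\sigma>\kappa/2$ and $M>0$.

\begin{theorem}\label{thm}
Let $\theta_d,\theta_x\in\{0,1\}$.

\textup{(i)} For all $\lat$, $n\in\Z$, $\nu>0$ and $T\ge0$, there exist a minimizer and an even minimizer. Every such pair is a weak solution of \eqref{BdG1}--\eqref{BdG2}. The even minimizer can be chosen with $a\in\hvec$, and so can the minimizer if $n\ne0$.

\textup{(ii)} Let $n\ne0$ and assume \eqref{v}. Suppose that either
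\begin{itemize}
\item[(a)] the direct term $v*\rho_\g$ is dropped $(\theta_d=0)$ and $T\le M|b|^\sigma$, or
\item[(b)] $\nu\notin\Z$ and $T\ln(2+\|v\|_\infty)\le M|b|^\sigma$.
\end{itemize}
If $|b|$ is small enough, depending on $\lat_0,n,\nu,c,\kappa,\sigma,M$, then every minimizer and every even minimizer has $\al\neq0$, and so is a vortex lattice.
\end{theorem}

The theorem of \cite{CS} also contains a spectral criterion. For $n\neq0$ and $T>0$, let $h_{Tb}=-\Delta_{a_b}-\mu_{Tb}$, with the constant $\mu_{Tb}$ fixed by $\Tr f_T(h_{Tb})=\nu$. Let $\eta_{Tb}$ be the normal state with $\g=f_T(h_{Tb})$. On symmetric kernels in $\fh\otimes\fh$, define
\[
L_{Tb}=\frac{2(h^x+h^y)}{\tanh(h^x/2T)+\tanh(h^y/2T)}+v^\sharp,
\]
where $h^x$ and $h^y$ denote $h_{Tb}$ acting on the first and the second variable. This operator has compact resolvent.

\begin{proposition}\label{prop:L}
If $L_{Tb}$ has a negative eigenvalue, then $(\eta_{Tb},a_b)$ is not a minimizer: a small pairing operator lowers its free energy. This is the case, for any $\nu>0$, if \eqref{v} holds, $0<T\le M|b|^\sigma$ and $|b|$ is small enough.
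\end{proposition}

In \cite{CS}, $\al\ne0$ is inferred from this instability. However, the minimizer may be a different normal pair, and this does happen.

\begin{proposition}\label{prop:ex}
In each of the following cases all minimizers are normal.
\begin{enumerate}
\item $v=-1$, $T>0$ is fixed, $\lat=\ell\Z^2$ and $\ell$ is large.
\item $n=2$, $\nu=1$, $v=-\delta$ is a small negative constant and $0<T\ll\delta$. Here $L_{Tb}$ has a negative eigenvalue.
\item $\theta_d=1$, $\theta_x=0$, $n=1$, $\nu$ is a suitable fixed integer, $\lat=\ell\lat_0$ is a square lattice, $v=v_\ell$ is a suitable uniformly bounded family satisfying \eqref{v} with $\kappa=0$, $\ell$ is large and $0\le T\le T_0(\ell)$ for some $T_0(\ell)>0$.
\end{enumerate}
\end{proposition}

\noindent\textbf{Remarks.}

\begin{rem}[Part (i) compared with \cite{CS}]\label{rem:i}
Part (i) is Theorem 1.4(i) of \cite{CS}, with no self-interaction term required to be dropped. In \cite{CS}, Amp\`ere's law is derived for even pairs, so the solution constructed there is the even minimizer. For $n\ne0$ we obtain, in addition, a solution that minimizes $F_T$ on all of $\cD_\nu\times\hvec$. For $n=0$ our unrestricted minimizer may have $\int a\ne0$, and we do not claim that this constant can be removed.
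\end{rem}

\begin{rem}[Part (ii) compared with \cite{CS}]\label{rem:ii}
We do not prove Theorem 1.4(ii) of \cite{CS} word for word, since in that form it is false.

1) Its condition that $T$ and $b$ be small must include a relation between them, by Proposition \ref{prop:ex}(1). We use $T\lesssim|b|^\sigma$, as in Proposition 1.8 of \cite{CS}, from which the assertion is deduced there. In case (b) the constant depends logarithmically on $\|v\|_\infty$.

2) Its hypothesis calls the dropped term the exchange term but displays the direct term $v*\rho_\g$; the proof drops $v^\sharp\g$. If $v*\rho_\g$ is dropped, case (a) gives the assertion for all $\nu$. If only $v^\sharp\g$ is dropped, case (b) gives it for all $\nu\notin\Z$, and for integer $\nu$ it can fail, by Proposition \ref{prop:ex}(3).

3) Its last assertion is that the minimizer has $\al\ne0$ whenever $L_{Tb}$ has a negative eigenvalue. This fails by Proposition \ref{prop:ex}(2). What remains true is Proposition \ref{prop:L}.
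\end{rem}

\begin{rem}[Normalization]
The factors $\frac12$ in the field energy and the entropy make \eqref{BdG1}--\eqref{BdG2} the Euler--Lagrange equations of $F_T$. They are absent from the free energy printed in \cite{CS}. Without them the proofs are the same, with $2T$ and $j/2$ in place of $T$ and $j$ in the equations. The numerical factors in $L_{Tb}$ are adjusted in the same way. The bound \eqref{Ltest}, which produces the negative eigenvalues, holds for the version in \cite{CS} as well.
\end{rem}

\begin{rem}[Method]
The derivation of \eqref{BdG1} in \cite{CS} requires differentiability of $S$ along a special class of perturbations, a density argument for that class and a separate proof that $0<\eta<1$. We instead reset the occupation of one eigenvector of $\Lambda$ and apply Jensen's inequality, which also covers $T=0$. Inequality \eqref{rel} replaces the fractional Sobolev and trace ideal estimates. The termwise bound \eqref{term} replaces the relative entropy arguments. For part (ii), two explicit competitors replace the construction of the normal state, its Hessian and the Birman--Schwinger analysis.

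Several ingredients are borrowed. The direct method in the Coulomb gauge and the use of reflections follow \cite{CS}. Passing to a linearized convex problem is standard in Hartree--Fock theory; see \cite{DFL}. The pure states \eqref{pure} are a variant of those in \cite{BLS, BFJ}, and case (b) is analogous to the pairing for odd particle numbers noted in \cite{LP}. Lemma \ref{lem:gap} uses a weak form of the entropy inequality of \cite{FHSS}.
\end{rem}

Theorem \ref{thm}(i) is proved in Sections \ref{sec:EL} and \ref{sec:exist}, and Theorem \ref{thm}(ii) and Proposition \ref{prop:L} in Section \ref{sec:pair}. Appendix \ref{sec:S} contains the one lemma on the entropy that we need. Appendix \ref{sec:ex} proves Proposition \ref{prop:ex} and plays no part in the proof of the theorem.

\section{Stationary BdG equations for minimizers}\label{sec:EL}

\begin{proposition}\label{prop:EL}
Every minimizer and every even minimizer is a weak solution of \eqref{BdG1}--\eqref{BdG2}.
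\end{proposition}

\begin{proof}
Let $(\eta,a)$ be a minimizer.

\textbf{Part 1: the chemical potential.} On the set of all states $\eta'$, define
\begin{equation}\label{G}
G(\eta')=\Tr(h_{\g a}\g')+\Re\lan v^\sharp\al,\al'\ran-TS(\eta').
\end{equation}
This functional is finite and convex by Lemma \ref{lem:S}. Let $\eta'\in\cD_\nu$ and $\eta_t=\eta+t(\eta'-\eta)$, $0<t<1$. Since $Q$ is quadratic,
\[
0\le F_T(\eta_t,a)-F_T(\eta,a)=G(\eta_t)-G(\eta)+O(t^2)\le t\big(G(\eta')-G(\eta)\big)+O(t^2).
\]
So $\eta$ minimizes $G$ on $\cD_\nu$. The function $s\mapsto\inf_{\cD_s}G$ on $[0,\infty)$ is convex, is nowhere $+\infty$ and is finite at the interior point $\nu$. Hence it has a supporting line at $\nu$, whose slope we call $\mu$. Thus
\begin{equation}\label{Gmu}
G(\eta')-\mu\Tr\g'\ge G(\eta)-\mu\Tr\g\qquad\text{for all states }\eta'.
\end{equation}

\textbf{Part 2: the equation for $\eta$.} Let $\Lambda\psi=\ve\psi$ with $\|\psi\|=1$. Then $\Lambda J\psi=-\ve J\psi$. The orthogonal projection $P$ onto the span of $\psi$ and $J\psi$ commutes with $\Lambda$ and $J$. For $t\in[0,1]$, set
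\[
\eta'=P^\perp\eta P^\perp+t\,|\psi\ran\lan\psi|+(1-t)\,|J\psi\ran\lan J\psi|.
\]
Then $0\le\eta'\le1$ and $J\eta'J^{-1}=1-\eta'$. The range of $\eta'-\eta$ lies in the span of $\psi$, $J\psi$, $\eta\psi$ and $\eta J\psi$. These vectors belong to $\fh^1\oplus\bar\fh^1$, because $\g^{1/2}$, and by \eqref{algam} also $\al$, has range in $\fh^1$. So $\eta'$ is a state.

On passing from $\eta$ to $\eta'$, the terms in \eqref{Gmu} other than the entropy change by
\[
\tfrac12\Tr\Lambda(\eta'-\eta)=\tfrac12\Tr P\Lambda(\eta'-\eta)P=\ve\big(t-\lan\psi,\eta\psi\ran\big).
\]
To estimate the entropy, complete $\psi,J\psi$ to an orthonormal eigenbasis of $\eta'$ by vectors $\psi_k\in\operatorname{Ran}P^\perp$. Their eigenvalues are $\lan\psi_k,\eta\psi_k\ran$. Jensen's inequality \eqref{jensen}, and the fact that $g(\eta)$ commutes with $J$, give
\[
2S(\eta')\ge2g(t)+\sum_k\lan\psi_k,g(\eta)\psi_k\ran=2g(t)+2S(\eta)-2\lan\psi,g(\eta)\psi\ran.
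\]
With $\varphi_\ve(t)=\ve t-Tg(t)$, inequality \eqref{Gmu} therefore implies
\[
\lan\psi,\varphi_\ve(\eta)\psi\ran\le\varphi_\ve(t)\qquad\text{for all }t\in[0,1].
\]
Hence the spectral measure of $\eta$ in the vector $\psi$ is carried by the points where $\varphi_\ve$ is minimal. For $T>0$, the only such point is $f_T(\ve)$, so $\eta\psi=f_T(\ve)\psi$. For $T=0$, we get $\eta\psi=0$ if $\ve>0$, and $\eta\psi=\psi$ if $\ve<0$. Since $\Lambda$ has an eigenbasis, \eqref{BdG1} follows.

\textbf{Part 3: Amp\`ere's law.} For $e\in H^1_{\rm per}$, the function $t\mapsto F_T(\eta,a+te)$ is a quadratic polynomial, with finite coefficients by \eqref{rel}. It is minimal at $t=0$, so its linear coefficient, $\int\curl a\,\curl e-\int j\cdot e$, vanishes.

\smallskip
For an even minimizer, we restrict Parts 1 and 2 to even states. Now $\Lambda$ commutes with the reflection, so it has an eigenbasis of vectors $\psi$ of definite parity, and for these $\eta'$ is even. Part 3 applies to odd $e$. For even $e$ both integrals vanish, since $\curl a$ is even and $j$ is odd.
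\end{proof}

\section{The existence of minimizers: Proof of Theorem \ref{thm}(i)}\label{sec:exist}

\textbf{Part 1: coercivity.} The functionals $X$, $Q$ and $S$ are invariant under \eqref{gauge} with $\chi=\chi_0+p\cdot x$, where $\chi_0\in H^2_{\rm loc}$ is periodic and $p\in\lat^*$. Write $a=a_b+e$. By solving $\Delta\chi_0=-\divv e$ and choosing $p$, we can arrange that $\divv e=0$ and that the mean of $e$ lies in a fixed cell of $\lat^*$ around the origin. For even pairs $\chi_0$ is even and $\int e=0$, so we take $p=0$, and evenness is preserved. In this gauge, Fourier series and \eqref{rel} give, with $X=X(\eta,a)$,
\begin{equation}\label{apriori}
\|e\|_{H^1}^2\le C(1+X),\qquad\Tr(H\g)\le C(1+X)^2.
\end{equation}
By Lemma \ref{lem:S}(b), it follows that on all of $\cD_\nu\times\cA$
\begin{equation}\label{SX}
0\le S(\eta)\le C\ln(2+X).
\end{equation}
Using $\ln(2+X)\le\ln(2+y)+X/(2+y)$ with $y=2CT$, we obtain
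\begin{equation}\label{coerc}
F_T(\eta,a)\ge\tfrac12X+Q(\eta)-CT\ln(2+T).
\end{equation}

\textbf{Part 2: compactness and lower semi-continuity.} Let $(\eta_m,a_m)$ be a minimizing sequence, in either class, in the gauge above. Since $Q$ is bounded, \eqref{coerc} and \eqref{apriori} show that $\Tr(H\g_m)\le R$ for some $R$. They also show that, along a subsequence, $a_m\to a$ weakly in $H^1$ and strongly in $L^4$.

For the finite rank projection $\Pi=\one_{[0,E]}(H)$, \eqref{algam} gives
\[
\|\Pi^\perp\al_m\|_{I^2}^2\le\|\Pi^\perp\g_m^{1/2}\|_{I^2}^2\le R/E.
\]
As $\g_m$ is self-adjoint and $\al_m$ is symmetric, this implies
\[
\|\g_m-\Pi\g_m\Pi\|_{I^1}+\|\al_m-\Pi\al_m\bar\Pi\|_{I^2}\le C\sqrt{R/E}.
\]
Since $E$ is arbitrary, a subsequence satisfies $\g_m\to\g$ in $I^1$ and $\al_m\to\al$ in $I^2$. By Fatou's lemma in an eigenbasis of $H$, we have $\Tr(H\g)\le R$, so $\eta\in\cD_\nu$. The limit is even if the sequence is.

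Now $Q(\eta_m)\to Q(\eta)$ because $v$ is bounded, and $S(\eta_m)\to S(\eta)$ by Lemma \ref{lem:S}(c). The field energy is weakly lower semi-continuous. Finally, Fatou's lemma in an eigenbasis of $H_a$ and \eqref{rel} give
\[
\Tr(H_a\g)\le\liminf\Tr(H_a\g_m)\le\liminf\,(1+C\|a-a_m\|_4)^2\Tr(H_{a_m}\g_m)=\liminf\Tr(H_{a_m}\g_m).
\]
Hence $(\eta,a)$ minimizes $F_T$ in its class. By Proposition \ref{prop:EL}, it is a weak solution.

\textbf{Part 3: the mean of the potential.} We have $\divv e=0$, and in the even case also $\int e=0$. For $y\in\R^2$, the operator $(U_yf)(x)=e^{ia_b(y)\cdot x}f(x+y)$ is unitary on $\fh$, because $a_b(y)\cdot s=-a_b(s)\cdot y$. The map
\[
(\g,\al,a)\mapsto\big(U_y\g U_y^*,\ U_y\al\bar U_y^*,\ a(\cdot+y)+a_b(y)\big)
\]
preserves $F_T$ and replaces $e$ by $e(\cdot+y)+2a_b(y)$. If $n\ne0$, a suitable $y$ makes the mean zero, so that $a\in\hvec$. \qed

\section{Instability of the normal states: Proof of Theorem \ref{thm}(ii) and Proposition \ref{prop:L}}\label{sec:pair}

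We first work on a fixed lattice.

\begin{proposition}\label{prop:pair}
Let $v\le-\delta<0$, and suppose that some minimizer or even minimizer is normal.
\begin{itemize}
\item[(a)] If $\theta_d=0$, then $\delta\le C\big(1+T\ln(2+T)\big)$.
\item[(b)] If $\nu\notin\Z$, then $\delta\le CT\ln(2+T+\|v\|_\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
Given $\g=\sum t_k|\phi_k\ran\lan\phi_k|$ with orthonormal $\phi_k$, let $\eta[\g]$ be the operator \eqref{state} with this $\g$ and with
\begin{equation}\label{pure}
\al(x,y)=\sum_k\sqrt{t_k(1-t_k)}\,\phi_k(x)\phi_k(y).
\end{equation}
It is a direct sum of $2\times2$ projections, so it is a state with zero entropy. If $\g$ commutes with the reflection, we choose the $\phi_k$ of definite parity, and then $\eta[\g]$ is even.

Fix an integer $m\ge4\nu$ and real, even, smooth, orthonormal functions $u_1,\dots,u_m$ supported in the interior of $\Om$, and extend them to elements of $\fh$. Let $P$ be the projection onto their span, $t=\nu/m\le\frac14$ and $\eta_1=\eta[tP]$, formed with $\phi_k=u_k$. Since the $u_k$ are real on $\Om$,
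\[
|\al_1(x,y)|^2-\theta_x|\g_1(x,y)|^2\ge t(1-2t)|P(x,y)|^2\ge\tfrac t2|P(x,y)|^2,
\]
and the right side has integral $\nu/2$. Therefore
\begin{equation}\label{trial}
F_T(\eta_1,a_b)\le C-\delta\nu/4,
\end{equation}
where we discarded the direct term, which is not positive. Now let $(\eta,a)$ be the normal pair in the hypothesis.

(a) If $\theta_d=0$, then $Q(\eta)\ge0$, because $\al=0$ and $v\le0$. So \eqref{coerc} gives $F_T(\eta,a)\ge-CT\ln(2+T)$. Comparison with \eqref{trial} proves the claim.

(b) By \eqref{coerc} and \eqref{trial}, $X(\eta,a)\le C(1+\|v\|_\infty+T\ln(2+T))$. The states $\eta$ and $\eta[\g]$ have the same $\g$. So $F_T(\eta,a)\le F_T(\eta[\g],a)$ and \eqref{SX} give
\[
\frac\delta2\sum_kt_k(1-t_k)\le TS(\eta)\le CT\ln(2+T+\|v\|_\infty).
\]
The sum on the left is at least $\frac12\sum_k\dist(t_k,\Z)\ge\frac12\dist(\nu,\Z)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(ii)]
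The dilation $f(x)\mapsto\ell f(\ell x)$, $a(x)\mapsto\ell a(\ell x)$ multiplies both terms of $X$ by $\ell^2$. So it turns $\ell^2F_T$ on the lattice $\ell\lat_0$ into the free energy on $\lat_0$ with temperature $\tilde T=\ell^2T$ and potential $\tilde v(x)=\ell^2v(\ell x)$. By \eqref{v}, $\tilde v\le-\delta$ with $\delta=c'\ell^{2-\kappa}$, where $c'>0$ does not depend on $\ell\ge2$.

Since $|b|$ is a constant times $\ell^{-2}$, hypothesis (a), respectively (b), makes the right side in Proposition \ref{prop:pair}(a), respectively (b), at most $O(1+\ell^{2-2\sigma}\ln\ell)$. This is $o(\delta)$, because $\kappa<2$ and $\kappa<2\sigma$. So for large $\ell$ no minimizer and no even minimizer is normal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L}]
Let $\phi_k$ be an eigenbasis of $h_{Tb}$, with eigenvalues $\ve_k$. If $L_{Tb}$ has a negative eigenvalue, then $\lan\beta,L_{Tb}\beta\ran<0$ for some finite symmetric sum $\beta=\sum\beta_{kl}\,\phi_k\otimes\phi_l$. Inserting $\al=s\beta$ changes $\eta_{Tb}$ only on a finite-dimensional invariant subspace, on which $0<\eta_{Tb}<1$. For Hermitian matrices $B$ and $A=\operatorname{diag}(x_p)$ with $0<x_p<1$,
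\[
\frac{d^2}{ds^2}\Tr g(A+sB)\Big|_{s=0}=\sum_{p,q}\frac{g'(x_p)-g'(x_q)}{x_p-x_q}|B_{pq}|^2.
\]
Here the $x_p$ are $f_T(\pm\ve_k)=\frac12(1\mp\tanh(\ve_k/2T))$, we have $Tg'(f_T(\ve))=\ve$, and $B$ has zero diagonal. So $F_T$ changes by $\frac12s^2\lan\beta,L_{Tb}\beta\ran+O(s^3)$, which is negative for small $s\ne0$.

Next, if $v\le-\delta$, the inequality $x/\tanh x\le1+|x|$ gives
\begin{equation}\label{Ltest}
\lan\phi_k\otimes\phi_k,L_{Tb}\,\phi_k\otimes\phi_k\ran\le2|\ve_k|+4T-\delta.
\end{equation}
If the lowest eigenvalue $\ve_1$ is not positive, then $|\ve_k|\le|b|$ for some $k$. Otherwise, summing $f_T(\ve)\le e^{-\ve/T}$ over the Landau levels gives
\begin{equation}\label{eps}
0<\ve_1\le T\ln\Big[\frac{|n|}\nu\Big(1+\frac T{2|b|}\Big)\Big].
\end{equation}
So $L_{Tb}$ has a negative eigenvalue once $\delta>C(1+T\ln(2+T))$. The dilation in the previous proof completes the argument.
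\end{proof}

\appendix

\section{Entropy}\label{sec:S}

A state $\eta$ is a compact perturbation of a projection, so it has an orthonormal eigenbasis. Since $g(1-t)=g(t)$, the operator $g(\eta)$ commutes with $J$. Since $g$ is concave, Jensen's inequality for the spectral measure gives
\begin{equation}\label{jensen}
\lan\psi,g(\eta)\psi\ran\le g(\lan\psi,\eta\psi\ran)\qquad(\|\psi\|=1).
\end{equation}

\begin{lemma}\label{lem:S}
\textup{(a)} $S$ is concave. For any orthonormal basis $\phi_k$ of $\fh$ and $\Phi_k=(\phi_k,0)$, we have $S(\eta)=\sum_k\lan\Phi_k,g(\eta)\Phi_k\ran$.

\textup{(b)} $0\le S(\eta)\le C\ln(2+\Tr(H\g))$ on $\cD_\nu$.

\textup{(c)} On each set $\{\eta\in\cD_\nu:\Tr(H\g)\le R\}$, $S$ is continuous in the operator norm.
\end{lemma}

\begin{proof}
For concavity, compute the entropy of a convex combination in its own eigenbasis, and use the concavity of $g$ and \eqref{jensen}. The formula in (a) holds because the vectors $\Phi_k,J\Phi_k$ form an orthonormal basis and $g(\eta)$ commutes with $J$.

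Now let $\phi_1,\phi_2,\dots$ be the eigenfunctions of $H$, in increasing order, and $t_k=\lan\phi_k,\g\phi_k\ran$. Then $\sum t_k=\nu$ and $\sum kt_k\le C\Tr(H\g)$. We have $\max_t(g(t)-st)=\ln(1+e^{-s})\le e^{-s}$. Taking $s=2\ln k$ and using \eqref{jensen}, we get
\begin{equation}\label{term}
0\le\lan\Phi_k,g(\eta)\Phi_k\ran\le g(t_k)\le2t_k\ln k+k^{-2}.
\end{equation}
By the concavity of the logarithm, $S(\eta)\le2\nu\ln(\nu^{-1}\sum kt_k)+2$, which is (b). On the set in (c), the terms with $k>m\ge3$ sum to at most $(CR\ln m+1)/m$. So the series in (a) converges uniformly there, and each of its terms is norm continuous in $\eta$.
\end{proof}

\section{Normal minimizers: Proof of Proposition \ref{prop:ex}}\label{sec:ex}

For a minimizer $(\eta,a)$, let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $h_{\g a}$. We put $f_0=\one_{(-\infty,0)}$. All three examples rest on the fact that a wide spectral gap prevents pairing.

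\begin{lemma}\label{lem:gap}
Let $(\eta,a)$ be a minimizer. If $\Tr f_T(h_{\g a}-\mu_0)=\nu$ and $d:=\min_k|\lambda_k-\mu_0|>2\|v\|_\infty$, then $\al=0$.
\end{lemma}

\begin{proof}
The function $\varphi_\ve(t)=\ve t-Tg(t)$ satisfies
\begin{equation}\label{quad}
\varphi_\ve(t)-\varphi_\ve(f_T(\ve))\ge\tfrac12|\ve|\,(t-f_T(\ve))^2\qquad(0\le t\le1).
\end{equation}
This is clear for $T=0$. For $T>0$ we may assume $\ve>0$, by symmetry. Then $\varphi_\ve'$ is increasing, is concave on $(0,\frac12]$, vanishes at $f_T(\ve)$ and equals $\ve$ at $\frac12$. So $\varphi_\ve'(t)/(t-f_T(\ve))\ge\ve$, and integration gives \eqref{quad}.

Let $\eta_0\in\cD_\nu$ be the normal state with $\g_0=f_T(h_{\g a}-\mu_0)$. Recall that $\eta$ minimizes \eqref{G} on $\cD_\nu$. Lemma \ref{lem:S}(a), in an eigenbasis $\phi_k$ of $h_{\g a}$, and \eqref{quad} give
\[
0\ge G(\eta)-G(\eta_0)\ge\frac d2\sum_k\big\|\big(\eta-f_T(\lambda_k-\mu_0)\big)\Phi_k\big\|^2-\|v\|_\infty\|\al\|_{I^2}^2.
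\]
The sum is at least $\sum_k\|\al^*\phi_k\|^2=\|\al\|_{I^2}^2$. Hence $\al=0$.
\end{proof}

\begin{corollary}\label{cor:gap}
Let $\nu$ be an integer. Suppose that for $T=0$ and $v=v_0$ every minimizer has $\lambda_{\nu+1}-\lambda_\nu>4\|v_0\|_\infty$. Then all minimizers are normal when $T\ge0$ and $\|v-v_0\|_\infty$ are small enough.
\end{corollary}

\begin{proof}
Suppose there are minimizers with $\al\neq0$ for a sequence $(T,v)\to(0,v_0)$. By \eqref{coerc} and \eqref{SX}, they form a minimizing sequence for the limit problem. As in Section \ref{sec:exist}, a subsequence converges, up to gauge, to a minimizer of that problem. By \eqref{rel} and the min-max principle, each $\lambda_k$ converges, and $\lambda_k$ grows at least linearly in $k$, uniformly along the sequence.

Thus, for $T>0$ and $\lambda_\nu<\mu_0<\lambda_{\nu+1}$, the sums $\sum_{k\le\nu}(1-f_T(\lambda_k-\mu_0))$ and $\sum_{k>\nu}f_T(\lambda_k-\mu_0)$ are within fixed factors of $e^{(\lambda_\nu-\mu_0)/T}$ and $e^{(\mu_0-\lambda_{\nu+1})/T}$. They are therefore equal at some $\mu_0=\frac12(\lambda_\nu+\lambda_{\nu+1})+O(T)$. For $T=0$ we take the midpoint itself. Far along the sequence Lemma \ref{lem:gap} applies, a contradiction.
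\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}(1)]
After the dilation of Section \ref{sec:pair}, the lattice is $\Z^2$, the potential is $-\ell^2$ and the temperature is $T\ell^2$. By \eqref{coerc} and \eqref{apriori}, a minimizer has $\int|\nabla a|^2=O(\ell^2\ln\ell)$ in a suitable gauge. Cut $\Om$ into $\lceil\sqrt\ell\,\rceil^2$ equal squares. On at least half of them the integral of $|\nabla a|^2$ is $O(\ell\ln\ell)$. On each of these take a normalized rescaled bump function times $e^{iq\cdot x}$, where $q$ is the mean of $a$ on the square. By Poincar\'e's inequality, these functions satisfy $\|\nabla_af\|_2^2=O(\ell\ln\ell)\le\ell^2$.

Since $h_{\g a}=-\Delta_a-\theta_d\ell^2\nu+\theta_x\ell^2\g$, at least $\ell/2$ eigenvalues are at most $\lambda_1+2\ell^2$. The equation $\Tr f_{T\ell^2}(h_{\g a}-\mu_0)=\nu$ then forces $(\lambda_1-\mu_0)/\ell^2\to\infty$, and Lemma \ref{lem:gap} applies.
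\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}(2)]
The lowest Landau level is double and $\nu=1$, so the lowest eigenvalue $\ve_1$ of $h_{Tb}$ is positive. By \eqref{eps} and \eqref{Ltest}, $L_{Tb}$ has a negative eigenvalue for $T\ll\delta$. By Corollary \ref{cor:gap} with $v_0=0$, it remains to show that $\lambda_1<\lambda_2$ for every minimizer at $T=0$, $v=0$. This is an effect of Jahn--Teller type. By Section \ref{sec:exist}, we may assume $a\in\hvec$.

Suppose $-\Delta_a$ has orthonormal ground states $\phi_1,\phi_2$. For each unit vector $z\in\C^2$, the projection onto $\phi_z=z_1\phi_1+z_2\phi_2$ gives a normal minimizer with the same $a$. By \eqref{BdG2}, the current $j=2\Im(\bar\phi_z\nabla_a\phi_z)$ does not depend on $z$. By continuity in $z$, this holds for almost every $x$ simultaneously for all $z$. At each $x$ some $\phi_z$ vanishes, so $j=0$. Then \eqref{BdG2} gives $a=a_b$.

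Functions in the lowest Landau level satisfy $(\nabla_{a_b,1}+i\nabla_{a_b,2})\phi=0$, whence $|j|=|\nabla|\phi_z|^2|$. So every $\phi_z$ has constant modulus. This is impossible, since one of them vanishes at the origin.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}(3)]
We choose $v$ so that the particles form a crystal with one particle per well. Let
\[
w(x)=R(1-|x_1|)_+(1-|x_2|)_+,\qquad W=\sum_{s\in\ell\Z^2}w(\cdot-s),
\]
and take $\lat=N\ell\Z^2$, $\nu=N^2$ and $v=-(1+W)/\nu$. We choose first $R$ large, then $N\ge5$, and then let $\ell\to\infty$; the symbol $o(1)$ refers to the last limit. We have $v\le-1/\nu$ and $\|v\|_\infty=(1+R)/\nu$.

Let $(\eta,a)$ be a minimizer at $T=0$. The function $V=-\nu^{-1}W*\rho_\g$ is $\ell\Z^2$-periodic, and $-R\le V\le0$. Up to a constant, $h_{\g a}$ equals $-\Delta_a+V$, and we now write $\lambda_k$ for the eigenvalues of the latter. By Corollary \ref{cor:gap}, it suffices to prove $\lambda_{\nu+1}-\lambda_\nu>4\|v\|_\infty$.

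We use the following trial states. Let $B$ be a square of side $\ell$ with centre $z$, and let $u\in H^1_0(B)$ be real and normalized. A cell of $\lat$ is tiled by $\nu$ squares $B+s$, $s\in\ell\Z^2$. Let $\eta_u$ be the normal state whose $\g$ projects onto the $\nu$ functions $e^{ia_b(z+s)\cdot x}u(x-s)$. Since $b=O(\ell^{-2})$, we have $X(\eta_u,a_b)=\nu\|\nabla u\|_2^2+o(1)$.

\textbf{Part 1: the shape of $V$.} Fix $u$ with support so small that $w(x-y)\ge0.9R$ on it. The pairing energy of $\eta$ is at least $-(1+R)/2$. So for large $R$, comparison with $\eta_u$ gives
\[
\Tr(-\Delta_a\g)+\frac12\int V\rho_\g\le\nu\big(\|\nabla u\|_2^2-0.45R\big)+\frac{1+R}2+o(1)\le-0.4R\nu.
\]
Hence $\Tr((-\Delta_a+V)\g)\le-0.8R\nu$. Thus $\lambda_1\le-0.8R$, and $V(z)\le-0.8R$ at some point $z$. At least $0.8\nu$ of the mass of $\rho_\g$ must then lie in $z+[-1,1]^2+\ell\Z^2$. Consequently $V\ge-0.2R$ outside $z+[-2,2]^2+\ell\Z^2$.

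\textbf{Part 2: one well, without the field.} Let $B$ be centred at this $z$. Let $E_1<E_2$ be the lowest Neumann eigenvalues of $-\Delta+V$ on $B$, and $u_1>0$ the normalized ground state. The diamagnetic inequality gives $E_1\le\lambda_1\le-0.8R$. If $f$ is a real normalized eigenfunction with eigenvalue $E\le-R/2$, testing its equation with $e^{2|x-z|}f$ (Agmon's argument) gives
\[
\int_B|\nabla(e^{|x-z|}f)|^2+\int_B(V-E-1)e^{2|x-z|}f^2=0.
\]
By Part 1, $V-E-1\ge1$ outside $z+[-2,2]^2$. So $\|e^{|x-z|}f\|_{H^1(B)}$ is bounded in terms of $R$ alone.

It follows that $E_2-E_1\ge50\Gamma$ for large $\ell$, with $\Gamma>0$ depending only on $R$. Indeed, otherwise take a sequence of potentials with the bounds above for which $\ell\to\infty$ and $E_2-E_1\to0$, and move $z$ to the origin. Along a subsequence, $V\to V_\infty$ weak-$*$ in $L^\infty$, $E_1\to E$, and the first two eigenfunctions converge in $L^2(\R^2)$ to orthonormal eigenfunctions of $-\Delta+V_\infty$ with eigenvalue $E$. Testing with compactly supported functions shows that $E$ is the bottom of the spectrum. But the ground state of a Schr\"odinger operator with a bounded potential is simple (\cite[Theorem 11.8]{LiLo}).

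We now fix $N$ so large that $\|v\|_\infty\le\Gamma/8$.

\textbf{Part 3: the bound $\lambda_{\nu+1}\ge E_1+\Gamma$.} By Neumann bracketing, it suffices to show that $-\Delta_a+V$ has at most one Neumann eigenvalue below $E_1+\Gamma$ on each square $B+s$. Suppose that $f_1,f_2$ are orthonormal eigenfunctions of this kind, say on $B$. For each unit vector $f$ in their span, the diamagnetic inequality and Part 2 give $1-\lan|f|,u_1\ran^2<\frac1{50}$. Hence $\||f|-u_1\|_2<\frac15$ and $\||f|^2-u_1^2\|_1<\frac25$. The identity
\[
f_1\bar f_2=\frac12\sum_{m=0}^3i^m\Big(\frac{|f_1+i^mf_2|^2}2-u_1^2\Big)
\]
then gives $\|f_1f_2\|_1<\frac45$. On the other hand, $\|f_1f_2\|_1=1-\frac12\||f_1|-|f_2|\|_2^2>\frac{23}{25}$, a contradiction.

\textbf{Part 4: the bound $\lambda_\nu\le E_1+o(1)$.} Let $t_k$ be the diagonal entries of $\g$ in an eigenbasis of $-\Delta_a+V$, and $Y=\sum(\lambda_k-E_1)t_k$. Since $0\le t_k\le1$, $\sum t_k=\nu$ and $\lambda_1\ge E_1$, we have $Y\ge\lambda_\nu-E_1$. By \eqref{algam} and Part 3,
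\[
\|\al\|_{I^2}^2\le\sum_kt_k(1-t_k)\le2\sum_{k>\nu}t_k\le2Y/\Gamma.
\]
By the exponential decay in Part 2, cutting off $u_1$ near $\partial B$ produces a normalized $u\in H^1_0(B)$ with $\int_B(|\nabla u|^2+Vu^2)=E_1+o(1)$. The direct energy is concave in the density, because $\hat w\ge0$. So it lies below its tangent at $\rho_\g$, and $F_0(\eta,a)\le F_0(\eta_u,a_b)$ yields
\[
Y\le\tfrac12\|v\|_\infty\|\al\|_{I^2}^2+o(1)\le Y/8+o(1).
\]
Thus $Y=o(1)$, uniformly over minimizers, and $\lambda_{\nu+1}-\lambda_\nu\ge\Gamma-o(1)>4\|v\|_\infty$.
\end{proof}

\end{document}
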